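\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
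\newtheorem{remark}[theorem]{Remark}

\title{Joint transitivity for Hardy field iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that iterates of commuting homeomorphisms along Hardy field sequences of polynomial growth are jointly transitive in a minimal system exactly when their product and their pairwise differences are transitive. The sequences may be vector valued and linearly dependent, and may mix polynomial and non-polynomial terms. We assume that their unbounded terms grow at least like a positive power, together with a mild condition on rounding. For this class, the result answers a question of Donoso, Koutsogiannis and Sun.
\end{abstract}

\section{Introduction - Main result}

\subsection{The joint ergodicity problem}
Fix commuting invertible transformations $T_1,\dots,T_d$ preserving a probability measure $\mu$. The iterates $(T_1^{b_1(n)})_n,\dots,(T_d^{b_d(n)})_n$ are \emph{jointly ergodic} when
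\[
\frac1N\sum_{n=1}^N T_1^{b_1(n)}f_1\cdots T_d^{b_d(n)}f_d\longrightarrow\int f_1\,d\mu\cdots\int f_d\,d\mu\quad\text{in }L^2(\mu)
\]
for all bounded $f_1,\dots,f_d$. For $b_i(n)=n$, the two evident obstructions are the only ones.

\begin{theorem}[\cite{BB}]\label{T:BB}
The iterates $(T_1^n)_n,\dots,(T_d^n)_n$ are jointly ergodic if and only if $T_1\times\dots\times T_d$ and all $T_iT_j^{-1}$, $i\ne j$, are ergodic.
\end{theorem}

Both conditions can be phrased for arbitrary sequences, and much recent work asks when they remain decisive (see \cite{Ku}). For polynomials we refer to \cite{FK1,FK2,KKS}. For Hardy field sequences, following \cite{F15,BMR,Ts}, Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST} obtained the characterization for a large class that contains the fractional polynomials. They also showed that it fails for some Hardy sequences.

\subsection{The joint transitivity problem}
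Let $S_1,\dots,S_k$ be commuting homeomorphisms of a compact metric space $X$, and write $S_m=S_1^{m_1}\cdots S_k^{m_k}$ for $m\in\Z^k$. This \emph{$\Z^k$-system} is \emph{minimal} if all its orbits are dense.

\begin{definition}
A sequence $(R_n)_n$ of homeomorphisms of a space is \emph{transitive} if for all nonempty open $V,V'$ some $V\cap R_n^{-1}V'$ is nonempty. Given $b_1,\dots,b_d\colon\N\to\Z^k$, the sequences $(S_{b_1(n)})_n,\dots,(S_{b_d(n)})_n$ are \emph{jointly transitive} if $\{(S_{b_1(n)}x,\dots,S_{b_d(n)}x):n\in\N\}$ is dense in $X^d$ for a residual set of $x\in X$.
\end{definition}

Under weak mixing assumptions, joint transitivity was established for linear iterates by Glasner \cite{Gl}, for polynomials by Huang, Shao and Ye \cite{HSY}, and for generalized polynomials by Zhang and Zhao \cite{ZZ}. For one minimal homeomorphism, the obstructions for linear and polynomial iterates lie in a pro-nilfactor \cite{GHSWY,Qiu}. The first criterion for general minimal $\Z^k$-systems is the following.

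\begin{theorem}[\cite{DKS}]\label{T:DKS}
Let $(X,S_1,\dots,S_k)$ be minimal and $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$. The iterates $(T_1^n)_n,\dots,(T_d^n)_n$ are jointly transitive if and only if $T_1\times\dots\times T_d$ and all $T_iT_j^{-1}$, $i\neq j$, are transitive.
\end{theorem}

Donoso, Koutsogiannis and Sun asked in \cite{DKS} for such a characterization along polynomials and along Hardy field functions of polynomial growth. \'Alvarez \cite{Al} has since treated polynomials of distinct degrees, and Glasner and Liu \cite{GL} have studied point-distal actions. We know of no earlier criterion for non-polynomial Hardy iterates, even for one homeomorphism. The measurable results do not supply one, since a transitive homeomorphism need not be ergodic for a given invariant measure.

A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. A \emph{Hardy family} is a tuple of maps $a_1,\dots,a_d\colon[1,\infty)\to\R^k$ whose coordinates have polynomial growth and belong to one Hardy field. We call a real function \emph{rational} if, for large $t$, it stays within bounded distance of an element of $\Q[t]$.

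\begin{definition}
A Hardy family has \emph{no slow terms} if every real linear combination of its coordinates and of $1,t,t^2,\dots$ is either bounded or eventually larger in modulus than some $t^\varepsilon$, $\varepsilon>0$. It is \emph{regular} if:
\begin{itemize}
\item[(R1)] every rational integer combination of its coordinates eventually equals an element of $\Q[t]+\R$;
\item[(R2)] among the non-rational coordinates that take integer values at infinitely many integers, no nontrivial combination with nonnegative integer coefficients is rational.
\end{itemize}
\end{definition}

Integer and fractional parts are taken coordinatewise. Here is our main result.

\begin{theorem}\label{main}
Let $(X,S_1,\dots,S_k)$ be minimal and let $a_1,\dots,a_d$ be a regular Hardy family with no slow terms. The sequences $(S_{\fl{a_1(n)}})_n,\dots,(S_{\fl{a_d(n)}})_n$ are jointly transitive if and only if
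\begin{itemize}
\item[$(i)$] $(S_{\fl{a_i(n)}-\fl{a_j(n)}})_n$ is transitive on $X$ whenever $i\neq j$; and
\item[$(ii)$] $(S_{\fl{a_1(n)}}\times\dots\times S_{\fl{a_d(n)}})_n$ is transitive on $X^d$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:scalar}
Adding $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$ to the generators, we obtain the criterion for $(T_i^{\fl{a_i(n)}})_n$ with real-valued $a_i$. The hypotheses allow all real polynomials. They also allow all families of fractional polynomials $\sum\beta_jt^{c_j}$, $c_j\ge0$, in each of which the largest non-integer power, if there is one, has a positive coefficient. Examples are $(t^{3/2},\,2t^{3/2},\,t^2,\,t^2+t^{1/2})$ and, outside that class, $(t\log t,\,t^2/\log t,\,\sqrt2\,t^3)$. They exclude $\log t$, and pairs such as $(t^{3/2},-t^{3/2})$, whose integer parts satisfy an extra relation at rare times.
\end{remark}

We deduce Theorem~\ref{main} from a statement about all Hardy families. Put $a_0=(\frac12,\dots,\frac12)$, so that $\fl{a_0}=0$. The \emph{return sets} are
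\[
\Big\{n\in\N:\ \bigcap_{i=0}^dS_{-\fl{a_i(n)}}U_i\neq\emptyset\Big\},\qquad U_0,\dots,U_d\subseteq X\text{ nonempty and open}.
\]
A subset of $\N$ is \emph{stable} if, for some $\delta>0$, it contains infinitely many $n$ at which all non-rational coordinates are at distance at least $\delta$ from $\Z$. A subset of $\R^k$ is \emph{ample} if it is within bounded distance of all the terms of some sequence $b(n)\in\Z^k$ for which $(S_{b(n)})_n$ is transitive. Let $W_{ij}$ be the smallest subspace of $\R^k$ whose distance to $a_i(t)-a_j(t)$ is $O(t^\varepsilon)$ for all $\varepsilon>0$. Finally, let $Z$ be the maximal equicontinuous factor of $X$. It is a compact abelian group on which $S_m$ acts by adding an element $\alpha(m)$, and we set
\[
\bal(n)=\big(\alpha(\fl{a_1(n)}),\dots,\alpha(\fl{a_d(n)})\big)\in Z^d.
\]

\begin{theorem}\label{general}
Let $(X,S_1,\dots,S_k)$ be minimal and let $a_1,\dots,a_d$ be any Hardy family. All return sets are stable, and in particular joint transitivity holds, provided that
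\begin{itemize}
\item[$(i')$] $W_{ij}$ is ample for all $0\le i<j\le d$; and
\item[$(ii')$] $\{n:\bal(n)\in O\}$ is stable for every nonempty open $O\subseteq Z^d$.
\end{itemize}
If there are no slow terms, $(i')$ and $(ii')$ are also necessary for all return sets to be stable.
\end{theorem}

\begin{corollary}\label{cor}
Let $(X,S_1,\dots,S_k)$ be minimal and infinite, let $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$, and let $a$, respectively $a_1,\dots,a_d$, be a real-valued Hardy family with no slow terms.
\begin{itemize}
\item[(a)] If $a-p$ is unbounded for every $p\in\R[t]$, then $(T_1^{\fl{a(n)}})_n,\dots,(T_d^{\fl{a(n)}})_n$ are jointly transitive if and only if $(T_1^n)_n,\dots,(T_d^n)_n$ are.
\item[(b)] If $(X,T)$ is minimal and topologically weakly mixing, and all $a_i$ and $a_i-a_j$, $i\neq j$, are unbounded, then $(T^{\fl{a_1(n)}})_n,\dots,(T^{\fl{a_d(n)}})_n$ are jointly transitive.
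\item[(c)] Suppose that each $T_i$ is transitive, that $a_1,\dots,a_d$ is regular, and that no nontrivial real combination of at most two of the $a_i$ is bounded. Then the $(T_i^{\fl{a_i(n)}})_n$ are jointly transitive if and only if their product, acting on $Z^d$, brings $0$ into every nonempty open set infinitely often.
\end{itemize}
\end{corollary}

\subsection{Structure of the paper}
Section~\ref{S:2} collects facts on cubes and on Hardy fields. In Section~\ref{S:3} we first prove that, in a polynomial pattern, one open set can be exchanged for another when suitable cubes link the two (Theorem~\ref{exchange}). We need this for arbitrary torsion-free abelian groups and non-metrizable spaces. We then show that in an ultrapower a Hardy family becomes a polynomial in several variables, whose coefficients generate ordinary vectors in every relevant direction (Proposition~\ref{model}). Applying the exchange theorem to an ultrapower of the system reduces the problem to a distal factor. No equidistribution on nilmanifolds is used.

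\section{Background material and useful facts}\label{S:2}

\noindent\textbf{Definitions and conventions.}
For an abelian group $G$, a \emph{$G$-system} is a compact Hausdorff space with an action $(S_g)_{g\in G}$ by homeomorphisms. The system $X$ of the introduction is metrizable, but auxiliary systems need not be. We write $HU=\bigcup_{h\in H}S_hU$. We use the following standard facts \cite{Au}. Factor maps between minimal systems send nonempty open sets to sets with nonempty interior, and they are open if the systems are distal. Orbit closures in powers of a distal system are minimal. An infinite minimal system has no isolated points.

The \emph{suspension} $\hat X$ of a $\Z^k$-system consists of the classes $[x,t]$, $x\in X$, $t\in\R^k$, where $[x,t+m]=[S_mx,t]$ for $m\in\Z^k$. The flow $\hat S_s[x,t]=[x,t+s]$ is minimal when $X$ is. We write $[U\times B]$ for the image of $U\times B$. The suspension $\hat Z$ is a compact abelian group and a factor of $\hat X$.

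\subsection{An equivalent definition of joint transitivity}
The next statement is \cite[Lemma 2.1]{DKS}, whose proof applies unchanged to sequences indexed by $\N$.

\begin{lemma}\label{L:eq}
In a minimal system, $(S_{\fl{a_1(n)}})_n,\dots,(S_{\fl{a_d(n)}})_n$ are jointly transitive if and only if every return set is nonempty.
\end{lemma}

\subsection{Dynamical cubes and regionally proximal relations}
Let $X$ be a $G$-system and $\bH=(H_1,\dots,H_s)$ a nonempty list of subgroups of $G$. Given finite sets $T_1,\dots,T_s$, an \emph{$\bH$-box} is a family
\[
(S_{h_w}x)_{w\in T_1\times\dots\times T_s},\qquad h_w=h_{1,w_1}+\dots+h_{s,w_s},\quad h_{j,l}\in H_j.
\]
An \emph{$\bH$-cube} with \emph{sides} $h_j\in H_j$ is a family $(S_{\epsilon\cdot h}x)_{\epsilon\in\{0,1\}^s}$, as in \cite{HKM,DS}. Its \emph{top} is the vertex $\epsilon=(1,\dots,1)$.

An \emph{invariant topology} is a topology $\cA$ on $X$ that is coarser than the given one and preserved by $G$. For $U,U'\in\cA$ we write
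\[
U\to_{\bH}U'\quad\text{in }\cA
\]
if for every nonempty $W\in\cA$ with $W\subseteq U$, some $\bH$-cube has its top in $U'$ and all other vertices in $W$. When $\cA$ is not named, it is the given topology. The relation does not depend on the order of the list. It persists if we enlarge the $H_j$, shrink $U$, translate both sets, or replace them by $HU$ and $HU'$.

\begin{lemma}\label{L:box}
Suppose that an $\bH$-box has each vertex $w$ in a set $V_w\in\cA$, and that $V_{w^*}\to_{\bH}V'$ in $\cA$. Then some $\bH$-box has the vertex $w^*$ in $V'$ and every other vertex $w$ in $V_w$.
\end{lemma}

\begin{proof}
The set $W=\bigcap_wS_{h_{w^*}-h_w}V_w\in\cA$ is nonempty and contained in $V_{w^*}$. Take a cube $(S_{\epsilon\cdot h'}y)_\epsilon$ with top in $V'$ and the other vertices in $W$. Add $h'_j$ to $h_{j,w^*_j}$ for each $j$, and use the base point $S_{-h_{w^*}}y$. The vertex $w$ becomes $S_{h_w-h_{w^*}}S_{\epsilon\cdot h'}y$, where $\epsilon_j=1$ exactly when $w_j=w_j^*$.
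\end{proof}

Applying the lemma repeatedly, we can exchange the sets at any number of vertices.

For a minimal $\Z^k$-system, $\RP^{[s]}$ is the set of pairs $(x,x')$ such that $(x,\dots,x,x')$ is a limit of $(s+1)$-dimensional cubes with sides in $\Z^k$.

\begin{theorem}[\cite{SY,GGY}]
Each $\RP^{[s]}$, $s\geq1$, is a closed invariant equivalence relation containing the proximal pairs, and $X/\RP^{[1]}=Z$.
\end{theorem}

Hence $X_\infty=X/\bigcap_s\RP^{[s]}$ is distal. Let $\pi\colon X\to X_\infty$ and $\phi\colon X_\infty\to Z$ be the factor maps. The next lemma builds on the replacement of a direction by a transitive one in \cite[Corollary 2.3]{DKS}.

\begin{lemma}\label{L:ample}
Let $U,U'\subseteq X$ and $B\subseteq\R^k$ be open, with $\pi U\subseteq\pi U'$. Then $[U\times B]\to_{\mathbf\Gamma}[U'\times B]$ in $\hat X$ for every list $\mathbf\Gamma=(\Gamma_1,\dots,\Gamma_s)$ of ample subgroups of $\R^k$.
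\end{lemma}

\begin{proof}
A nonempty open subset of $[U\times B]$ contains some $[W\times B']$, where $W\subseteq U$ is nonempty and open, and $B'\subseteq B$ is a ball with center $t$ and radius $s\eta$. Let $\mathcal T_j\subseteq\Z^k$ be the range of a transitive sequence within bounded distance of $\Gamma_j$. Choose $r_j$ so that, among any $r_j$ elements of $\mathcal T_j$, two have a difference at distance less than $\eta$ from $\Gamma_j$. Put $T=\prod_{j\le s}\{1,\dots,r_j\}$.

By the definition of $\pi$, we have $U\to_{\bH}U'$ for every list $\bH$ of copies of $\Z^k$. Consider boxes in $s+1$ such directions, indexed by $(w,w')\in T\times T$, where $w'$ is the index of the last direction. Starting from a constant box in $W$, Lemma~\ref{L:box} gives one whose vertex $(w,w')$ is in $U'$ if $w=w'$ and in $W$ otherwise.

With the other parameters fixed, these requirements read $x\in V$ and $S_{h_{j,l}}x\in V'$ for certain nonempty open $V,V'$. So, one parameter at a time, we may arrange that $h_{j,l}\in\mathcal T_j$ for all $j\le s$ and all $l$. Choose $l_j\neq l_j'$ such that $g_j=h_{j,l_j'}-h_{j,l_j}$ is at distance less than $\eta$ from some $\gamma_j\in\Gamma_j$. The vertices $(w,l')$ with $w_j\in\{l_j,l_j'\}$ form a cube with sides $g_j$, top in $U'$ and other vertices in $W$. If $x$ is its base point, the cube in $\hat X$ with base point $[x,t]$ and sides $\gamma_j$ is as required.
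\end{proof}

The first half of the following proof is a special case of \cite[Theorem 3.1]{DKS}; compare also \cite{GL}.

\begin{lemma}\label{L:distal}
Let $C\subseteq X_\infty^{d+1}$ be closed and invariant under the diagonal action. If $C$ projects onto $Z^{d+1}$, then $C=X_\infty^{d+1}$.
\end{lemma}

\begin{proof}
Let $V=\prod V_i$ and $V'=\prod V_i'$ be nonempty open sets with $\phi V_i\subseteq\phi V_i'$. Then $V_i\to_{(\Z^k,\Z^k)}V_i'$. By minimality, some box indexed by $\{0,\dots,d\}\times\{0,1\}$ has both $(i,0)$ and $(i,1)$ in $V_i$. Exchanging the sets at the vertices $(i,1)$, we see that a diagonal translate of $V$ meets $V'$.

As $\phi$ is open, the points whose orbit meets $V'$ therefore form a dense open subset of the open set $\prod\phi^{-1}\phi V_i'$. Letting $V'$ run through a countable base, we get a residual set of $y\in X_\infty^{d+1}$ whose orbit closure contains the whole fiber of $y$ over $Z^{d+1}$. This orbit closure is minimal and meets $C$, so $y\in C$.
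\end{proof}

\subsection{Hardy fields}
We enlarge our Hardy field so that it contains $\R$ and all real powers of $t$ \cite{Bo81}. Each nonzero element $f$ then has an \emph{exponent} $c(f)=\lim\log|f(t)|/\log t\in[-\infty,\infty]$. Two elements have \emph{different growth} if their ratio tends to $0$ or $\pm\infty$.

\begin{lemma}\label{L:hardy}
All functions below are nonzero elements of the field with finite exponents.
\begin{itemize}
\item[(a)] If $f$ tends to $0$ or $\pm\infty$, then $c(f')=c(f)-1$. If two such functions have different growth, so do their derivatives.
\item[(b)] If $f_1,\dots,f_r$ have pairwise different growth, their Wronskian has exponent $\sum c(f_l)-\binom r2$.
\end{itemize}
\end{lemma}

\begin{proof}
The sign of $f'$ is eventually constant. So $|f(t)|$ is asymptotic to $\int_{t_0}^t|f'|$ or to $\int_t^\infty|f'|$, according as the integral of $|f'|$ diverges or converges. This gives (a). Part (b) follows by induction from $\mathrm{Wr}(f_1,\dots,f_r)=f_1^r\,\mathrm{Wr}\big((f_2/f_1)',\dots,(f_r/f_1)'\big)$.
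\end{proof}

\begin{theorem}[\cite{Bo94}]\label{T:Bo}
A Hardy field function $f$ of polynomial growth is equidistributed modulo $1$ along the integers if and only if $|f(t)-p(t)|/\log t\to\infty$ for every $p\in\Q[t]$.
\end{theorem}

Adding rational multiples of $t$ to the multiples of $f$ shows that such an $f$ is equidistributed along every arithmetic progression.

\section{The proof of the main result}\label{S:3}

\subsection{Polynomial configurations}
In this subsection and the next, $G$ is a torsion-free abelian group, $A\le G$ is finitely generated, and $X$ is any minimal $G$-system. Let $\cP$ be the group of polynomials in $n\in\Z^\rho$ with constant term in $G$ and all other coefficients in $A$. A \emph{configuration} is a map
\[
\omega_{x,n}\colon\cP\to X,\qquad\omega_{x,n}(q)=S_{q(n)}x.
\]
For $\cI\subseteq\cP$, let $\Omega_{\cI}\subseteq X^{\cI}$ be the closure of the set of restricted configurations.

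A \emph{move} is a bijection $\gamma\colon q\mapsto q(\cdot+m)+r$ of $\cP$, with $m\in\Z^\rho$ and $r\in\cP$. Moves preserve configurations, since $\omega_{x,n}\circ\gamma=\omega_{S_{r(n)}x,\,n+m}$. Adding a constant $g\in G$ is a move, and it acts on configurations as $S_g$ in every coordinate. For $q\in\cP$, the moves
\[
k_{q,m}(p)=q+(p-q)(\cdot+m),\qquad m\in\Z^\rho,
\]
form a group that fixes $q+G$ pointwise. \emph{Two configurations with the same value at $q$ differ by some $k_{q,m}$.} For $J\subseteq\cP$ put
\[
J^q=\{k_{q,m}(p)+g:\ p\in J\setminus(q+G),\ m\in\Z^\rho,\ g\in G\}.
\]
We use Bergelson's PET induction \cite{Be} in the following form.

\begin{lemma}\label{L:PET}
Suppose that a property of finite subsets of $\cP$ holds for $\emptyset$, and that it holds for $J$ whenever, for some $q\in J$, it holds for all finite subsets of $J^q$. Then it holds for all finite sets. The same is true if coefficients and shifts may depend polynomially on extra variables, with ``constant'' meaning independent of $n$.
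\end{lemma}

\begin{proof}
For $q\in J$, let $\nu_e$ be the number of distinct leading homogeneous parts of degree $e\ge1$ among the $p-q$, $p\in J$. We induct on $(\nu_e)_e$, ordered lexicographically from the highest degree down. Given a nonempty finite $J'\subseteq J^q$, choose $q'\in J'$ with $e=\deg(q'-q)$ least. The polynomials $k_{q,m}(p)+g-q$ and $p-q$ have the same leading part. Hence, in passing from $(J,q)$ to $(J',q')$, the number $\nu_e$ decreases and no $\nu_{e'}$ with $e'>e$ increases.
\end{proof}

The next proof is a version of the color focusing argument of Bergelson and Leibman \cite{BL}.

\begin{proposition}\label{P:min}
Let $\mathcal M$ be a group of moves that preserves $\cI\subseteq\cP$ and contains the additions of constants and all $k_{q,m}$ with $q\in\cI$. Then $\mathcal M$ acts minimally on $\Omega_{\cI}$.
\end{proposition}

\begin{proof}
Let $\Omega'\subseteq\Omega_{\cI}$ be nonempty, closed and invariant. We show by Lemma~\ref{L:PET} that $\Omega'$ projects onto $\Omega_J$ for each finite $J\subseteq\cI$. Let $q\in J$. By the inductive hypothesis and compactness, $\Omega'$ projects onto $\Omega_{J^q}$.

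Suppose that it does not project onto $\Omega_J$. Then it misses a set $\{\omega(q)\in V\}\cap O$ containing some $\omega_{x,n_0}$, where $V$ is open and $O$ is an open condition on the coordinates in $J^q$. Shrinking $V$, we may assume that every $\omega_{x,n_0}$ with value in $V$ at $q$ lies in $O$. Let $O^*=\bigcup_m\{\omega:\omega\circ k_{q,m}\in O\}$. Then \emph{every} configuration with value in $V$ at $q$ lies in $O^*$, whereas $\Omega'$ misses $\{\omega(q)\in V\}\cap O^*$.

Take a finite $F\subseteq G$ with $X=\bigcup_{g\in F}S_gV$. Choose $\omega\in\Omega_{\cI}$ lying in as many of the sets $S_gO^*$, $g\in F$, as possible. These sets involve only coordinates in $J^q$, so we can take $\omega\in\Omega'$. Pick $g\in F$ with $\omega(q)\in S_gV$. Then $\omega\notin S_gO^*$. But configurations close to $\omega$ lie in $S_gO^*$, as well as in each of the sets that contain $\omega$. This contradicts the choice of $\omega$.
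\end{proof}

\begin{corollary}\label{C:min}
\begin{itemize}
\item[(a)] For nonempty open $O\subseteq\Omega_{\cP}$, the set of $n$ such that $\omega_{x,n}\in O$ for some $x$ is syndetic.
\item[(b)] For finitely generated $H_1,\dots,H_s\le G$, the closure of the set of $(H_1,\dots,H_s)$-cubes is minimal under $G\times H_1\times\dots\times H_s$, where $(g,h)$ acts on the vertex $\epsilon$ by $S_{g+\epsilon\cdot h}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), finitely many moves suffice to bring any configuration into $O$. For (b), take $\Z^\rho=\prod H_j$, let $\cI$ consist of the polynomials $h\mapsto g+\epsilon\cdot h$, and let $\mathcal M$ be generated by the shifts and the additions of constants.
\end{proof}

\begin{lemma}\label{L:boundary}
Let $\cJ\subseteq\cP$ be invariant under the additions of constants and the moves $k_{q,m}$, for a fixed $q$. Let $O\subseteq\Omega_{\cJ}$ be open and invariant under these $k_{q,m}$. Then for each $n_0$ the set $\{x:\omega_{x,n_0}|_{\cJ}\in\partial O\}$ is nowhere dense in $X$.
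\end{lemma}

\begin{proof}
Otherwise finitely many translates of this closed set cover $X$. A finite union of sets $S_g\partial O$ then contains every $\omega_{x,n_0}|_{\cJ}$. Being closed and invariant under the $k_{q,m}$, it is all of $\Omega_{\cJ}$. This is impossible, because $\partial O$ is nowhere dense.
\end{proof}

\subsection{Exchanging one set in a polynomial pattern}
The following is the main tool for Theorem~\ref{general}. For one transformation it is closely related to the saturation theorems of \cite{GHSWY,Qiu}.

\begin{theorem}\label{exchange}
Let $p_0,\dots,p_d\in\cP$, $d\geq1$. Call $H\le A$ \emph{large} if, for some $j\ge1$, it contains a nonzero multiple of each nonconstant coefficient of $p_j-p_0$. Let $U_0,\dots,U_d,U_0'$ be open sets with $U_0\to_{\bH}U_0'$ for every list $\bH$ of large subgroups. If $\bigcap_{j=0}^dS_{-p_j(n)}U_j\neq\emptyset$ for some $n$, then the same holds, for some $n$, with $U_0'$ in place of $U_0$.
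\end{theorem}

PET induction sees only leading coefficients, and these may generate a subgroup that is far from large. We therefore first exchange modulo an arbitrary subgroup $H$, and then enlarge the directions step by step. This second step is modelled on the seminorm smoothing of Frantzikinakis and Kuca \cite{FK1,FK2}.

Suppose for now that $A/H$ is torsion-free. Let $\deg_Hq$ be the degree of $q-q(0)$ with coefficients reduced modulo $H$, taken to be $0$ if the reduction vanishes. Let $\mathcal M_H$ be the group of moves $q\mapsto q(\cdot+m)+r$ with $\deg_Hr=0$. If $\deg_Hq\le1$, then $k_{q,m}\in\mathcal M_H$, and $n\mapsto q(n)-q(0)+H$ is a homomorphism to $A/H$. We call it the \emph{slope} of $q$. Moves in $\mathcal M_H$ preserve slopes.

\begin{lemma}\label{L:scheme}
Let $C$ be a nonempty finite set of polynomials with $\deg_H=1$, let $T$ be a nonempty finite set, and let $c\in\N$. There are finite sets $T_1,\dots,T_s$, slopes $v_1,\dots,v_s$ of elements of $C$, and a labeling $\ell\colon\prod T_j\to T$ with the following property. For any choice of $m_{j,l}\in\Z^\rho$, $l\in T_j$, there are moves $\gamma_w\in\mathcal M_H$, $w\in\prod T_j$, such that:
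\begin{itemize}
\item[(a)] if $\deg_Hr=0$, then $(\gamma_wr)(n)\equiv r(0)-\sum_jv_j(m_{j,w_j})$ modulo $H$;
\item[(b)] for every coloring $\chi$ of $\cP$ with $c$ colors there are $w(t)$, $t\in T$, with $\ell(w(t))=t$, such that the functions $\chi\circ\gamma_{w(t)}$ all agree on $C$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the $m_{j,l}$ as variables and apply Lemma~\ref{L:PET} to $C$, allowing $C$ to depend on earlier variables as long as its slopes do not. The choices below are thus independent of the values given to the variables. Let $q\in C$ have slope $v_1$. For $\deg_Hr=0$ we have $(k_{q,m}r)(n)\equiv r(0)-v_1(m)$, which will give (a). Let $C^-$ be obtained from $C$ by removing the elements that differ from $q$ by a constant. The removed elements are fixed by every $k_{q,m}$.

If $C^-$ is empty, take $s=1$, $T_1=T$, $\ell(t)=t$ and $\gamma_t=k_{q,m_{1,t}}$. Otherwise take $|T_1|=|T|c^{|C|}$ and put $k_l=k_{q,m_{1,l}}$. Apply the inductive hypothesis to $C'=\bigcup_lk_lC^-$ with the label set $T'=T^{T_1}$, obtaining moves $\gamma'_{w'}$ and a labeling $\ell'$. Define
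\[
\gamma_{(l,w')}=\gamma'_{w'}\circ k_l,\qquad\ell(l,w')=\ell'(w')(l).
\]
Given $\chi$, there are $w'(f)$ with label $f$, for each $f\in T'$, such that the functions $\chi\circ\gamma'_{w'(f)}$ agree on $C'$. By the pigeonhole principle there are distinct $l_t\in T_1$, $t\in T$, independent of $f$, for which the functions $\chi\circ\gamma'_{w'(f)}\circ k_{l_t}$ agree on $C^-$. For each $f$ they also agree on $C\setminus C^-$. Choose $f$ with $f(l_t)=t$ for all $t$, and put $w(t)=(l_t,w'(f))$.
\end{proof}

Given a finite $J\subseteq\cP$ and open sets $U_q$, $q\in J$, we say that an open set $U$ \emph{fits} if some configuration satisfies $\omega(0)\in U$ and $\omega(q)\in U_q$ for all $q\in J$.

\begin{proposition}\label{P:linear}
Let $A/H$ be torsion-free, let $\cA$ be an invariant topology, and let $U,U'\in\cA$ be $H$-invariant. Let $J\neq\emptyset$ consist of polynomials with $\deg_H=1$, and let $H_q$ be generated by $H$ and the nonconstant coefficients of $q$. Suppose that $U\to_{\bH}U'$ in $\cA$ for every list $\bH$ drawn from the groups $H_q$, $q\in J$. If $U$ fits, so does $U'$.
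\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:min} to $\{q:\deg_Hq\le1\}$ and $\mathcal M_H$. We get $\sigma_1,\dots,\sigma_N\in\mathcal M_H$ such that, for every configuration $\omega$, some $a$ satisfies
\begin{equation}\label{E:cover}
\omega(\sigma_a0)\in U\quad\text{and}\quad\omega(\sigma_aq)\in U_q\ \text{ for all }q\in J.
\end{equation}
Let $g_a$ be the constant term of $\sigma_a0$. Choose a maximal $F\subseteq\{1,\dots,N\}$ for which $W=\bigcap_{a\in F}S_{-g_a}U$ is nonempty. Apply Lemma~\ref{L:scheme} with $C=\bigcup_a\sigma_aJ$, $T=\{0\}\cup F$ and $c=2^{|J|}$.

The image of each $v_j$ is $H_q/H$ for some $q\in J$; let $\bH$ list these groups $H_q$. We have $W\to_{\bH}S_{-g_a}U'$ for $a\in F$. Starting from a constant box in $W$, Lemma~\ref{L:box} gives an $\bH$-box $y_w=S_{h_w}x$ such that
\[
y_w\in W\ \text{ if }\ell(w)=0,\qquad y_w\in S_{-g_a}U'\ \text{ if }\ell(w)=a\in F.
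\]
Choose the $m_{j,l}$ with $-v_j(m_{j,l})=h_{j,l}+H$, and let $\omega=\omega_{x,0}$. By Lemma~\ref{L:scheme}(a), the point $\omega(\gamma_w\sigma_a0)$ is in the $H$-orbit of $S_{g_a}y_w$.

Color $p\in\cP$ by the set $\{q\in J:\omega(p)\in U_q\}$, and take the $w(t)$ of Lemma~\ref{L:scheme}(b). The configuration $\omega\circ\gamma_{w(0)}$ satisfies \eqref{E:cover} for some $a$. In particular $y_{w(0)}\in W\cap S_{-g_a}U$, so $a\in F$ by maximality. Now $\omega\circ\gamma_{w(a)}\circ\sigma_a$ takes a value in $U'$ at $0$. Since the colors agree, it takes a value in $U_q$ at every $q\in J$.
\end{proof}

\begin{proposition}\label{P:modH}
Let $H\le A$ be any subgroup, let $\cA$ be an invariant topology, and let $U,U'\in\cA$ be $H$-invariant. Let $J\neq\emptyset$, and suppose that each $q\in J$ has a nonconstant coefficient with no nonzero multiple in $H$. Suppose that $U\to_{\bH}U'$ in $\cA$ for every list of subgroups of $A$ of rank greater than that of $H$. If $U$ fits, so does $U'$.
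\end{proposition}

\begin{proof}
Let $e\geq1$ annihilate the torsion of $A/H$, and let $U$ fit at time $n_0$. Substitute $n_0+en$ for $n$, and replace $A$ and $H$ by $eA$ and $H\cap eA$. We may thus assume that $A/H$ is torsion-free and that $\deg_Hq\ge1$ on $J$. We induct on $s=\max_{q\in J}\deg_Hq$, the case $s=1$ being Proposition~\ref{P:linear}. For $s\ge2$ we apply Lemma~\ref{L:PET} to $J_s=\{q\in J:\deg_Hq=s\}$, the empty case being covered by the induction on $s$.

Fix $q\in J_s$. Put $J^-=J\setminus(q+G)$ and $\cJ=(J\cup\{0\})^q$. All elements of $\cJ$ have $\deg_H\le s$, and those with $\deg_H=s$ lie in $(J_s)^q$. The conditions on the coordinates in $q+G$ amount to a single condition $\omega(q)\in V$.

Suppose that $U$ fits, as witnessed by $\omega_{x_0,n_0}$, and that $U'$ does not. Let $O\subseteq\Omega_{\cJ}$ be the union of the images under all $k_{q,m}$ of
\[
\{\omega:\ \omega(0)\in U',\ \omega(p)\in U_p\text{ for all }p\in J^-\}.
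\]
No configuration with $\omega(q)\in V$ restricts to a point of $O$. By Lemma~\ref{L:boundary}, after a small change of $x_0$ the restriction of $\omega_{x_0,n_0}$ lies outside $\overline O$. It then has an open neighborhood $O'$ that is disjoint from $O$ and is a product of conditions on a nonempty finite set $J'\subseteq\cJ$.

Apply Corollary~\ref{C:min}(a) to the polynomials $m\mapsto(k_{q,m}p)(n_0)$, $p\in J'$, together with constants. For a syndetic set of $m$, it gives a configuration with
\begin{equation}\label{E:return}
\omega(0)\in U,\qquad\omega(p)\in U_p\ \ (p\in J^-),\qquad\omega\circ k_{q,m}\in O'.
\end{equation}
For $p\in J'$, the equation $\deg_H(k_{q,m}p)=0$ is an algebraic condition on $m$. It does not hold identically, since that would give $\deg_H(q(\cdot+m)-q)=0$ for all $m$, contrary to $s\geq2$. Proper algebraic subsets have density zero. So we can choose $m$ in \eqref{E:return} such that $\deg_H\ge1$ on $J^-\cup k_{q,m}J'\subseteq\cJ$.

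The inductive hypothesis now gives a configuration satisfying \eqref{E:return} with $U'$ in place of $U$. Its restriction lies in $O$, so that of $\omega\circ k_{q,m}$ lies in $O\cap O'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exchange}]
Subtracting $p_0$, we assume that $p_0=0$. Let $\cJ=\{p_j(\cdot+m)+g:j\ge1,\ m\in\Z^\rho,\ g\in G\}$. For open $O\subseteq\Omega_{\cJ}$ put
\[
D(O)=\{x:\ \omega_{x,n}|_{\cJ}\in O\text{ for some }n\}.
\]
These are the preimages under $x\mapsto\omega_{x,0}|_{\cJ}$ of the open sets invariant under the shifts $k_{0,m}$. They form an invariant topology $\cA$.

For open $V\subseteq X$, let $V^\perp$ be the largest member of $\cA$ disjoint from $V$, and let $V^\sharp=V^{\perp\perp}$. By Lemma~\ref{L:boundary}, $W\cup W^\perp$ is dense in $X$ for each $W\in\cA$. Consequently $V\cap V^\sharp$ is dense in $V$. Also, every nonempty member of $\cA$ contained in $V^\sharp$ meets $V$. Put $U=U_0^\sharp$ and $U'=(U_0')^\sharp$.

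\smallskip
\emph{Claim. For every list $\bH$ of subgroups of $A$, we have $U\to_{\bH}U'$ in $\cA$.}
\smallskip

Suppose first that all entries are large. A nonempty $W\in\cA$ inside $U$ meets $U_0$, so some cube has its top in $U_0'$ and its other vertices in $W$. A small change of the base point puts the top in $U'$.

In general, let $\nu_r$ count the entries of rank $r$ that are not large, and induct on $(\nu_0,\nu_1,\dots)$ lexicographically. Write $\bH=(\mathbf B,H)$ with $H$ not large. The Claim is known for $(\mathbf B,\mathbf K)$ whenever all entries of $\mathbf K$ have rank greater than that of $H$. Let $W\subseteq U$ be a nonempty member of $\cA$. We may assume that $W=D(O)$, where $O=\{\omega(q)\in V_q\text{ for }q\in J\}$ for a nonempty finite $J\subseteq\cJ$.

Let $Q$ be the closure of the set of $\mathbf B$-cubes, with $Q=X$ if $\mathbf B$ is empty. It is minimal by Corollary~\ref{C:min}(b), and we regard $\cP$ as acting diagonally on it. Give $Q$ the invariant topology $\cA_Q$ induced by the product of copies of $\cA$. Let $\mathbf U\subseteq Q$ be defined by having all vertices in $W$, and $\mathbf U'\subseteq Q$ by having the top in $U'$ and the other vertices in $W$.

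We check that $\mathbf U\to_{\mathbf K}\mathbf U'$ in $\cA_Q$, for $\mathbf K$ as above. A nonempty basic subset $Q\cap\prod W_\epsilon$ of $\mathbf U$, with $W_\epsilon\subseteq W$, contains a $\mathbf B$-cube. View it as a $(\mathbf B,\mathbf K)$-box whose $\mathbf K$-sides are zero. Lemma~\ref{L:box} moves its top into $U'$ and keeps the other vertices in their sets, as required.

Now apply Proposition~\ref{P:modH} in $Q$ to $H\mathbf U$ and $H\mathbf U'$, where the set attached to $q\in J$ requires all vertices to lie in $V_q$. The hypothesis on $J$ holds because $H$ is not large, and shifting a polynomial does not change the group generated by its nonconstant coefficients. A constant cube in $W$ shows that $H\mathbf U$ fits. Hence $H\mathbf U'$ fits: there is $\mathbf x\in Q$ with all vertices in $D(O)=W$ and with $S_h\mathbf x\in\mathbf U'$ for some $h\in H$. These are open conditions, so we may take $\mathbf x$ to be a $\mathbf B$-cube. Then $(\mathbf x,S_h\mathbf x)$ is an $\bH$-cube with top in $U'$ and other vertices in $W$. The Claim follows.

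For the list $(\{0\})$, the Claim says that every nonempty member of $\cA$ inside $U$ meets $U'$. Let $E=D(\{\omega(p_j)\in U_j\text{ for }j\ge1\})$. By assumption $E$ meets $U_0$, hence $U$, hence $U'$, and hence $U_0'$.
\end{proof}

\subsection{A polynomial model for a Hardy family}
Fix a nonprincipal ultrafilter $\cU$ on $\N$. Let $G^*$ be the space of sequences $(g_N)_N$ in $\R^k$, modulo those that tend to $0$ along $\cU$. It contains $\R^k$ as the constant sequences.

Taylor expansion on short intervals is a standard device for Hardy sequences \cite{F10,F15,Ts}, and the decomposition \eqref{E:dec} below is in the spirit of \cite{Ri}. We use several scales at once, in order to isolate each direction of the family.

\begin{proposition}\label{model}
Let $a_0,\dots,a_d$ be a Hardy family. There are $\rho\ge1$ and vectors $L(N)\in\Z^\rho$, with $|L(N)|=o(N)$, such that the maps
\[
p_i\colon\Z^\rho\to G^*,\qquad p_i(n)=\big(a_i(N+n\cdot L(N))\big)_N,
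\]
are polynomials. Moreover, for $i\neq j$, the group generated by the nonconstant coefficients of $p_i-p_j$ contains a finite subset of $\R^k$ whose real span contains $W_{ij}$.
\end{proposition}

\begin{proof}
Write $\ba=(a_0,\dots,a_d)$ and take $D\geq1$ with $\ba=O(t^D)$. The span of the coordinates and $1,t,\dots,t^D$ has a basis of pairwise different growth that includes these monomials. Hence
\begin{equation}\label{E:dec}
\ba=\bb+o(1),\qquad\bb(t)=P(t)+\sum_{l=1}^rg_l(t)v_l+\mathbf s(t),\qquad P(t)=\sum_{j=0}^Dt^jw_j.
\end{equation}
Here the $g_l$ are the non-monomial basis elements with positive exponents $c_l$, and $\mathbf s$ collects the unbounded ones with exponent $0$. No derivative of these basis elements has a finite nonzero limit. By Lemma~\ref{L:hardy}(a), $c(g_l^{(i)})=c_l-i$ and $\mathbf s^{(i)}=O(t^{-i+o(1)})$, and for each $i$ the $g_l^{(i)}$ have pairwise different growth.

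Put $\kappa=\frac12\min(1,c_1,\dots,c_r)$ and $\theta=1-\kappa/(D+r)$. Choose $K\ge D+r$ with $(K+1)(1-\theta)>D$. For $h=O(N^\theta)$ we have
\begin{equation}\label{E:Taylor}
\ba(N+h)=\mathbf Q_N(h)+o(1),\qquad\mathbf Q_N(h)=\sum_{i=0}^K\bb^{(i)}(N)\frac{h^i}{i!}.
\end{equation}
Call a sequence of vectors \emph{reachable} if, up to $o(1)$, its $N$th term is a sum of boundedly many terms $\pm(\mathbf Q_N(h)-\mathbf Q_N(0))$ with integers $h=O(N^\theta)$. Reachable sequences form a group.

\smallskip
\emph{Step 1. There is $M\in\N$ such that $M\mu\,\bb^{(i)}(N)$ is reachable whenever $1\le i\le K$ and $\mu=\mu(N)$ is an integer of size $O(N^{i\theta})$.}
We use downward induction on $i$, enlarging $M$ at each stage. Write $\Delta_hf=f(\cdot+h)-f$. For integers $h_1,\dots,h_i=O(N^\theta)$, the vector
\[
\Delta_{h_1}\cdots\Delta_{h_i}\mathbf Q_N(0)=h_1\cdots h_i\,\bb^{(i)}(N)+\sum_{j>i}\frac{\mu_j}{j!}\,\bb^{(j)}(N)
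\]
is reachable, and the $\mu_j$ are integers of size $O(N^{j\theta})$. After multiplication by $K!$ times the previous $M$, the last sum is reachable as well. Finally, expansion in base $\lceil N^\theta\rceil$ writes $\mu$ as a sum of boundedly many products $h_1\cdots h_i$.

The contribution of $\mathbf s$ to $M\mu\,\bb^{(i)}(N)$ is $o(1)$, so we ignore it from now on.

\smallskip
\emph{Step 2. If $|\lambda_l|\le N^{c_l-2\kappa+o(1)}$ for all $l$, then $\sum_l\lambda_lv_l$ is reachable.}
Consider the matrix $(N^{i-c_l}g_l^{(i)}(N))$, with $1\le l\le r$ and $D<i\le D+r$. Its entries and, by Lemma~\ref{L:hardy}(b), its determinant have modulus $N^{o(1)}$. By Cramer's rule, the system
\[
\sum_{i=D+1}^{D+r}\mu_ig_l^{(i)}(N)=\lambda_l,\qquad1\le l\le r,
\]
has a real solution with $|\mu_i|\le N^{i-2\kappa+o(1)}=O(N^{i\theta})$. For $i>D$ we have $P^{(i)}=0$ and $g_l^{(i)}\to0$. Rounding the $\mu_i$ to multiples of $M$ thus causes an error $o(1)$, and Step 1 applies.

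\smallskip
\emph{Step 3. A nonzero multiple of each $v_l$ and of each $w_j$, $j\ge1$, is reachable.}
For $v_l$ this is a case of Step 2. For $w_j$, note that $N^{i-j}\le N^{i\theta}$ when $j\le i\le D$. By Step 1 and Taylor's formula for $P^{(j)}$, the vector
\[
MD!\sum_{i=j}^D\frac{(-N)^{i-j}}{(i-j)!}\,\bb^{(i)}(N)=MD!\,j!\,w_j+\sum_l\lambda_lv_l+o(1)
\]
is reachable, where $|\lambda_l|\le N^{c_l-1+o(1)}$. Step 2 removes the sum over $l$.

\smallskip
In the representations from Step 3, the number of terms and their signs are constant on a set in $\cU$. Let $L(N)$ list the integers $h$ that occur for $N$ in this set, and let it be $0$ elsewhere. By \eqref{E:Taylor}, $\mathbf p=(p_0,\dots,p_d)$ is a polynomial. The multiples from Step 3 are integer combinations of values of $\mathbf p-\mathbf p(0)$, and hence of nonconstant coefficients of $\mathbf p$. By \eqref{E:dec}, the differences of their $i$th and $j$th components span a space containing $W_{ij}$.
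\end{proof}

\subsection{The proof of Theorem~\ref{general}}
We return to the minimal $\Z^k$-system $X$, and begin with a normalization. A rational coordinate has the form $p+c+o(1)$ with $p\in\Q[t]$ and $c\in\R$. The error term eventually has constant sign or vanishes, and $p(n)+c$ takes finitely many values modulo $1$. Replacing the coordinate by $p+c\pm\eta$, with $\eta$ small and the appropriate sign, leaves its integer part unchanged for large $n$. So we assume that \emph{each rational coordinate lies in $\Q[t]+\R$ and takes no integer value on $\N$}. This affects neither regularity, nor stable sets, nor the spaces $W_{ij}$.

\begin{proof}[Proof of the necessity in Theorem~\ref{general}]
Suppose that all return sets are stable. Taking all but two of the sets equal to $X$ shows that $(S_{\fl{a_i(n)}-\fl{a_j(n)}})_n$ is transitive. When there are no slow terms, $a_i-a_j$ stays within bounded distance of $W_{ij}$, so $(i')$ holds. Taking for the $U_i$ preimages of small open subsets of $Z$ gives $(ii')$.
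\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{general}]
If $X$ is finite, then $X=Z$ and $(ii')$ is the conclusion. So let $X$ be infinite. Then the zero subgroup is not ample.

Consider the nonprincipal ultrafilters $\cU$ for which
\[
\theta_i=\lim_{N\to\cU}\{a_i(N)\}\in(0,1)^k\qquad(0\le i\le d).
\]
For such a $\cU$ and a sequence $y=(y_N)_N$ in $\hat X$, define
\[
\xi_y\colon G^*\to\hat X,\qquad\xi_y(g)=\lim_{N\to\cU}\hat S_{g_N}y_N.
\]
This is well defined because the flow is continuous. The closure of the set of all $\xi_y$ in $\hat X^{G^*}$ is invariant under the shift action of $G^*$. Let $Y$ be a minimal subsystem of it. The map $\ev\colon Y\to\hat X$, $\xi\mapsto\xi(0)$, commutes with $\R^k$, and is therefore onto.

Regard each $a_i$ as the element $(a_i(N))_N$ of $G^*$. Let $\mathcal N$ be the set of $(x_0,\dots,x_d)\in X^{d+1}$ such that
\begin{equation}\label{E:N}
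\xi(a_i)=[x_i,\theta_i]\qquad(0\le i\le d)
\end{equation}
for some choice of $\cU$, $Y$ and $\xi\in Y$.

\smallskip
\emph{Step 1. The image of $\mathcal N$ in $X_\infty^{d+1}$ is dense.}
Let $(z_1,\dots,z_d)=\lim_{\cU}\bal(N)$ and $z_0=0$. In $\hat Z$, the image of $\xi(a_i)$ is that of $\xi(0)$ plus $[z_i,\theta_i]$. Indeed, this holds for every $\xi_y$ and is a closed condition. Choosing $\xi(0)=[x,0]$ with $x\in X$ arbitrary, we find that the image of $\mathcal N$ in $Z^{d+1}$ contains $(z+z_i)_i$ for every $z\in Z$. By $(ii')$, these points are dense as $\cU$ varies. Since $\mathcal N$ is invariant under the diagonal action of $\Z^k$, Lemma~\ref{L:distal} applies to the closure of its image in $X_\infty^{d+1}$.

\smallskip
Fix nonempty open sets $U_0',\dots,U_d'\subseteq X$, and let $U_i$ be the preimage of the interior of $\pi U_i'$. By Step 1, some point of $\mathcal N$ lies in $\prod U_i$. Fix the corresponding $\cU$, $Y$ and $\xi$. Choose $\eta>0$ with all $\theta_i\in[3\eta,1-3\eta]^k$, and let $B_i$ be the open ball of radius $\eta$ about $\theta_i$ in the supremum norm. Put
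\[
V_i=\ev^{-1}[U_i\times B_i],\qquad V_i'=\ev^{-1}[U_i'\times B_i].
\]

\emph{Step 2. In $Y$ we have $V_i\to_{\mathbf\Gamma}V_i'$ for every list $\mathbf\Gamma=(\Gamma_1,\dots,\Gamma_s)$ of finitely generated ample subgroups of $\R^k$.}
Let $W\subseteq V_i$ be nonempty and open. The $G^*$-translates of one $\R^k$-minimal subset of $Y$ have dense union, so some $\R^k$-minimal subset $Y'$ meets $W$. Give $Y'$ the invariant topology $\cA$ pulled back from $\hat X$. By Lemma~\ref{L:ample}, $V_i\cap Y'\to_{\bH}V_i'\cap Y'$ in $\cA$ for all lists $\bH$ of ample subgroups.

Apply Proposition~\ref{P:linear} in $Y'$ with $H=\{0\}$ and $\Z^\rho=\prod\Gamma_j$. Let $J$ consist of the linear maps $h\mapsto-\epsilon\cdot h$, $\epsilon\in\{0,1\}^s\setminus\{0\}$, each with the set $W\cap Y'$. The groups $H_q$ are ample, and $V_i\cap Y'$ fits at $h=0$. Hence $V_i'\cap Y'$ fits, which gives a $\mathbf\Gamma$-cube with top in $V_i'$ and other vertices in $W$.

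\smallskip
\emph{Step 3. The exchange.}
Take $p_0,\dots,p_d$ from Proposition~\ref{model}, and let $A\le G^*$ be generated by their nonconstant coefficients. Suppose that a subgroup contains a nonzero multiple of each nonconstant coefficient of some $p_i-p_j$, $i\neq j$. It then contains a finitely generated subgroup of $\R^k$ whose real span contains $W_{ij}$, and that subgroup is ample by $(i')$. So Step 2 verifies the hypothesis of Theorem~\ref{exchange} for the $G^*$-system $Y$, whichever index is distinguished.

By \eqref{E:N}, we have $\xi\in\bigcap_iS_{-p_i(0)}V_i$. Applying Theorem~\ref{exchange} to each index in turn, we obtain $n\in\Z^\rho$ and $\xi'\in Y$ with $\xi'(p_i(n))\in[U_i'\times B_i]$ for all $i$. The same then holds for some $\xi_y$. Thus there are arbitrarily large integers $m=N+n\cdot L(N)$, and points $y_N\in\hat X$, with
\[
\hat S_{a_i(m)}y_N\in[U_i'\times B_i]\qquad(0\le i\le d).
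\]
The case $i=0$ lets us write $y_N=[x,t]$ with $|t|<\eta$. For each $i$ there is then $m_i\in\Z^k$ with $a_i(m)+t-m_i\in B_i$ and $S_{m_i}x\in U_i'$. It follows that $a_i(m)-m_i\in(\eta,1-\eta)^k$, and in particular $m_i=\fl{a_i(m)}$. The return set of $U_0',\dots,U_d'$ is therefore stable. Joint transitivity follows from Lemma~\ref{L:eq}.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}
We keep the normalization of the rational coordinates. Regularity is used only in the next lemma.

\begin{lemma}\label{L:regular}
Suppose that the family is regular and has no slow terms. If $\bal(n)$ visits every nonempty open subset of $Z^d$ infinitely often, then $(ii')$ holds.
\end{lemma}

\begin{proof}
A basic open set involves finitely many characters, so we may assume that $Z$ is a compact abelian Lie group. Write $\ba=(a_1,\dots,a_d)$ and
\[
u(n)=\big([0,a_i(n)]\big)_{i=1}^d=[\bal(n),\{\ba(n)\}]\in\hat Z^d.
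\]
Each character of $\hat Z^d$ sends $u(n)$ to $e^{2\pi i\lambda\cdot\ba(n)}$ for some $\lambda\in\R^{kd}$. The characters for which $\lambda\cdot\ba$ is rational form a finitely generated group. Let $C$ be its annihilator. For a suitable $q$, these characters converge along each residue class modulo $q$. By Theorem~\ref{T:Bo}, all other characters have mean zero along each class. So the limit points of $u(n)$ along a class form exactly one coset of $C$.

Let $\mathfrak c\subseteq\R^{kd}$ be the orthogonal complement of the integer vectors $\kappa$ for which $\kappa\cdot\ba$ is rational. It is the tangent space of the image of $C$ in $\R^{kd}/\Z^{kd}$, so small elements of $\mathfrak c$ lift to small elements of $C$. By (R2) and Gordan's theorem of the alternative, some $w\in\mathfrak c$ is positive on all the coordinates that take integer values infinitely often.

Let $O\subseteq Z^d$ be nonempty and open. Choose $n_\nu\to\infty$ in one residue class with $\bal(n_\nu)\to z\in O$ and $\{\ba(n_\nu)\}\to\vartheta\in[0,1]^{kd}$. By (R1), each $\kappa\cdot\ba(n_\nu)$ with $\kappa$ as above is eventually constant modulo $1$. Hence $\{\ba(n_\nu)\}-\vartheta\in\mathfrak c$ for large $\nu$. Take $\nu$ large and then $\eta>0$ small. The point $\vartheta'=\{\ba(n_\nu)\}+\eta w$ lies in $(0,1)^{kd}$, and $\vartheta'-\vartheta$ is a small element of $\mathfrak c$. Lifting it to $C$, we obtain a limit point $[z',\vartheta']$ of $u(n)$ with $z'\in O$. Along the corresponding times, $\bal(n)\to z'$ and $\{\ba(n)\}\to\vartheta'$. So the set of visits to $O$ is stable.
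\end{proof}

\begin{proof}[Proof of the forward direction of Theorem~\ref{main}]
By Lemma~\ref{L:eq} all return sets are nonempty. Taking all sets but $U_i$ and $U_j$ equal to $X$ gives $(i)$. For $(ii)$, let $V_i,V_i'$ be nonempty open sets. By minimality, choose $m_i\in\Z^k$ with $U_0=\bigcap_{i=1}^dS_{-m_i}V_i\neq\emptyset$. Any $n$ in the return set of $U_0,S_{-m_1}V_1',\dots,S_{-m_d}V_d'$ satisfies $V_i\cap S_{-\fl{a_i(n)}}V_i'\neq\emptyset$ for all $i$.
\end{proof}

\begin{proof}[Proof of the inverse direction of Theorem~\ref{main}]
If $X$ is finite, then $X=Z$, and $(ii)$ says that $\bal(n)$ takes every value in $Z^d$. This is joint transitivity. Let $X$ be infinite. By $(i)$ and $(ii)$, the sequence $(S_{\fl{a_i(n)}-\fl{a_j(n)}})_n$ is transitive for all $0\le i<j\le d$. As there are no slow terms, $(i')$ follows. By $(ii)$ and Baire's theorem, some point of $X^d$ has a dense sequence of iterates. Since $X^d$ has no isolated points, that sequence visits every nonempty open set infinitely often. The same is then true of $\bal(n)$ in $Z^d$. Lemma~\ref{L:regular} gives $(ii')$, and Theorem~\ref{general} concludes the proof.
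\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a) and (c) we add the $T_i$ to the generators, as in Remark~\ref{R:scalar}, and let $e_i$ be the basis vector corresponding to $T_i$. Put $e_0=0$.

(a) Joint transitivity along $\fl{a(n)}$ clearly implies it along $n\in\Z$, and hence along $n\in\N$ by Poincar\'e recurrence for an invariant measure of full support. Conversely, let the linear iterates be jointly transitive. The family $(ae_i)_i$ is regular, and $W_{ij}=\R(e_i-e_j)$ is ample. The rotation $T_1\times\dots\times T_d$ of $Z^d$ is minimal, and by Theorem~\ref{T:Bo} the sequence $a(n)$ is equidistributed in its suspension. So Lemma~\ref{L:regular} and Theorem~\ref{general} apply.

(b) Here $k=1$, $Z$ is trivial and $W_{ij}=\R$. Each non-rational $a_i$ is equidistributed modulo $1$, so $\N$ is stable. Apply Theorem~\ref{general}.

(c) For $0\le i<j\le d$, the space $W_{ij}$ contains $e_j$ and so is ample. Sufficiency follows from Lemma~\ref{L:regular} and Theorem~\ref{general}. Necessity was shown in the proof of Theorem~\ref{main}.
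\end{proof}

Our argument does not remove the two hypotheses of Theorem~\ref{main}. A term such as $\log t$ is asymptotically constant on the intervals used in Proposition~\ref{model}, so its direction is not seen there. For irregular families, the product condition could hold only because of unstable times, about which Theorem~\ref{general} says nothing.

\begin{problem}
Does Theorem~\ref{main} remain true for regular Hardy families with slow terms? Is there an irregular family, and a minimal system, for which $(i)$ and $(ii)$ hold but joint transitivity fails?
\end{problem}

\end{document}
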